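# Exact normal forms for point-affine distributions of every rank and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify germs of point-affine distributions with nonzero drift, in every rank and dimension, outside a set of infinite codimension. The normal form is exact: its functional parameters are free and form a complete system of invariants. It holds in the smooth and analytic categories, and requires neither constant type nor strict affineness. Under two weaker Kalman-type conditions, which allow equilibria, we construct canonical charts and find the optimal order of jet determination. We also determine the maximal symmetry dimension within a factor of two.

## 1. Introduction

A point-affine distribution $X+D$ on an $n$-manifold $M$ is a pair $(X,D)$ of a vector field (the drift) and a distribution of rank $s$. We assume $1\le s\le n-1$ and put $q=n-s$. An equivalence is a diffeomorphism preserving both $X$ and $D$. The pair is *strictly affine* where $X\notin D$. We work with germs at a point $o$, either all smooth or all real analytic.

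### Previous results

- Clelland, Moseley and Wilkens [CMW] gave normal forms for strictly affine pairs of constant type when $s=n-1$ or $(n,s)=(3,1)$, and canonical coframes in several cases with $n\le3$. Their normal forms are not exact, because the normalizing coordinates still depend on arbitrary functions. They ask about non-constant type and intermediate ranks.
- Jakubczyk and Kryński [JK] solved the equivalence problem by a canonical connection, under regularity conditions on the flag $D\subset D+[X,D]\subset\cdots$. Kryński [K] treats $X$ up to scale.
- Doubrov and Zelenko constructed canonical frames for flag structures of constant symbol [DZ1]. They recently did so for nondegenerate pairs of integrable distributions whose prolongations have constant dimension [DZ3].
- For the coarser feedback equivalence, Agrachev and Zelenko [AZ] obtained free moduli at generic points for $s=1$, and for $s=2$ with $n=4,5$. For $n\ge5$ their classification is analytic.
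- Olver, Sabzevari and Valiquette [OSV] proved a general convergence theorem for analytic normal forms under Lie pseudo-groups.

Canonical frames decide equivalence, but their structure functions satisfy differential identities and so are not free moduli.

### What is new

1. An exact smooth normal form with free moduli for all $(n,s)$ (Theorem 1). Closed formulas are given in Corollary 3.
2. The excluded germs with nonzero drift have infinite codimension (Theorem 2). Thus every non-equilibrium point of a generic finite-parameter family is covered, including points where ranks jump or $X\in D$.
3. Canonical charts, optimal jet determination and explicit symmetry bounds, without integrability or constant-rank assumptions (Theorem 4).

We borrow the Jacobi curve from [AG, DZ1], normalization by cross-sections from [FO], and the use of successive flows of a canonical frame from [AZ]. Section 5.2 follows the viewpoint of Gromov's rigid structures [G]. The examples in Section 5.4 are related to the mixed-order systems of [DZ2].

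## 2. Statements

### 2.1. The curve of a pair

Let $\varphi_t$ be the flow of $X$, and put
$$\Lambda_y(t)=(d\varphi_t)^{-1}D_{\varphi_t(y)}\subset T_yM .$$
For sections $v$ of $D$ and $\omega$ of $D^\perp$, the values $v(t)=(\varphi_t^*v)(y)$ and $\omega(t)=(\varphi_t^*\omega)(y)$ span $\Lambda_y(t)$ and its annihilator. Their derivatives at $t=0$ are $\operatorname{ad}_X^kv$ and $L_X^k\omega$.

Let $\mathfrak a_N$ be the algebra of all $T\in\operatorname{End}(T_oM)$ such that $T\Lambda_o(t)\subset\Lambda_o(t)$ modulo $t^{N+1}$. This condition is linear in $T$ and depends only on the $N$-jet of the pair. The algebras $\mathfrak a_N$ decrease, so they equal a fixed algebra $\mathfrak a$ for large $N$.

**Definition.** The germ is *Schur* if $\mathfrak a=\mathbb R\,\mathrm{id}$. It is *minimal* if

- $X$ and the fields $\operatorname{ad}_X^kv$ span $T_oM$, and
- the forms $L_X^k\omega$ span $T_o^*M$.

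These are Kalman-type controllability and observability conditions. If either fails, $\mathfrak a$ contains a map of rank one. Hence Schur germs are minimal.

### 2.2. The normal form

Write $x'=(x_2,\dots,x_n)$, and put
$$G=\{g\in GL_n(\mathbb R):ge_1=e_1\},\qquad k_\lambda=\operatorname{diag}(1,\lambda,\dots,\lambda).$$
For a matrix $U$, let $U_J$ be the submatrix of rows indexed by $J$.

A *model* consists of an integer $N$, an $s$-element set $J\subset\{1,\dots,n\}$, and an $n\times s$ polynomial matrix $U_0(t)$ of degree at most $N$ with $(U_0)_J=I$. We require the stabilizer $K\subset G$ of the $N$-jet of the curve $\operatorname{im}U_0(t)$ to be of one of two kinds.

- **Class I:** $K$ is trivial.
- **Class II:** $K=\{k_\lambda:\lambda\ne0\}$, $n\ge3$, and the first row of $U_0$ is zero.

A germ has *type $U_0$* if there is a frame $p:\mathbb R^n\to T_oM$ such that $pe_1=X(o)$ and $p(\operatorname{im}U_0(t))=\Lambda_o(t)$ to order $N$. Having type $U_0$ is invariant under equivalence. It is tested by finitely many linear equations for the invertible map $p$.

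Every Schur germ with $X(o)\ne0$ has a type of class I. Indeed, take any frame with $pe_1=X(o)$, a suitable $J$, and $N$ large.

The infinitesimal action of $T\in\operatorname{Lie}G$ on the model is
$$\delta_T=TU_0-U_0(TU_0)_J \pmod{t^{N+1}},$$
and its kernel is $\operatorname{Lie}K$. Choose $\dim G/K$ triples $(i,j,k)$ such that the coefficients of $t^k$ in $(\delta_T)_{ij}$ are independent linear functions of $T$. We call these triples *pivots*.

*Normal data* are germs of an $n\times n$ matrix $E(x')$, with columns $E_j$, and an $n\times s$ matrix $U(x)$ with $U_J=I$, satisfying the following conditions.

- **(N1)** $E_j=e_j$ wherever $x_2=\dots=x_{j-1}=0$. In particular $E_1\equiv e_1$ and $E_2\equiv e_2$.
- **(N2)** $U(t,0)\equiv U_0(t)$ modulo $t^{N+1}$. For each pivot, $\partial_1^kU_{ij}(0,x')$ is independent of $x'$.
- **(N3)** In class II only: the entry $E_{nn}$ is identically $1$, and $\partial_2E_{2n}=0$ on the $x_n$-axis.

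**Theorem 1.** *Fix a model and pivots. Every germ of type $U_0$ is equivalent to*
$$X=\partial_1,\qquad D=\operatorname{im}\big(E(x')\,U(x)\big)\tag{1}$$
*for some normal data, and all normal data give germs of type $U_0$.*

*In class I, two germs (1) are equivalent if and only if their normal data coincide. In class II, they are equivalent if and only if their normal data are related, for a constant $\lambda\ne0$, by*
$$E\mapsto k_\lambda^{-1}E(\lambda x')k_\lambda,\qquad U\mapsto\lambda k_\lambda^{-1}U(x_1,\lambda x').\tag{2}$$

The data are free. By Hadamard's lemma, (N1) is equivalent to
$$E_j=e_j+\sum_{2\le i<j}x_i\,h_{ij}(x_i,\dots,x_n),\tag{3}$$
with arbitrary, uniquely determined $\mathbb R^n$-valued germs $h_{ij}$. Condition (N3) says that the last component of every $h_{in}$ vanishes, and that the second component of $h_{2n}$ vanishes on the $x_n$-axis.

Similarly, (N2) says that for $i\notin J$,
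$$U_{ij}=(U_0)_{ij}(x_1)+\sum_{\substack{k\le N\\ (i,j,k)\text{ not a pivot}}}x_1^k\,u_{ijk}(x')+x_1^{N+1}f_{ij}(x).$$
Here the only restriction is $u_{ijk}(0)=0$. In particular, the normal form contains $s(n-s)$ free functions of $n$ variables.

**Theorem 2.**

*(a) Among $N$-jets of pairs with $X(o)\ne0$, those with $\mathfrak a_N\ne\mathbb R\,\mathrm{id}$ form a semialgebraic set of codimension at least $(N+1)/2-n^2$.*

*(b) A generic smooth pair is Schur at every point of $M$, equilibria included. In a generic finite-parameter family, every member is Schur wherever its drift is nonzero.*

*(c) Fix a 1-form $\eta$ with $\eta(o)\neq0$ and $d\eta(o)\ne0$. For an open dense set of germs $X$ with $\eta(X)=1$, the forms $\eta,L_X\eta,\dots,L_X^{n-1}\eta$ are independent at $o$.*

In (b), generic means residual in the Whitney topology.

### 2.3. Closed formulas

**Corollary 3.** *In each of the following normal forms, $X=\partial_1$ and $E$ is given by (3).*

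*(a) **All ranks.** Put $N=q(s+1)-1$ and*
$$\kappa_{11}=q(s+1),\qquad\kappa_{i1}=q,\qquad\kappa_{1j}=s+1,\qquad\kappa_{ij}=1\qquad(i,j\ge2).$$
*Every germ in an open dense set has a class I type $U_0=\binom{P}{I}$ whose equivalence classes correspond bijectively to the forms*
$$D=\operatorname{span}\Big\{E_{q+j}+\sum_{i=1}^q\big(P_{ij}(x_1)+x_1^{\kappa_{ij}}f_{ij}(x)\big)E_i\ :\ 1\le j\le s\Big\}.$$
*The only restriction is $f_{ij}(x_1,0)=O(x_1^{N+1-\kappa_{ij}})$.*

*(b) **Corank one.** Let $D=\ker\eta$ with $\eta(X)=1$, and suppose the forms $L_X^k\eta$ span $T_o^*M$. Let $0=m_1<\dots<m_n$ be the indices $k$ for which $L_X^k\eta(o)$ is independent of its predecessors. Then there are a unique chart and unique data $E,w_j$ such that*
$$\eta=\theta^1+\sum_{j=2}^nw_j(x)\theta^j,\qquad\theta=E^{-1}dx,$$
$$\partial_1^{m_i}w_j(0,x')=m_i!\,\delta_{ij}\quad(1\le i\le n),\qquad w_j(x_1,0)=O(x_1^{m_j}).$$
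*All such data occur. When $m_j=j-1$, the conditions read $w_j=x_1^{j-1}+x_1^nf_j(x)$ with $f_j$ arbitrary.*

*(c) **Rank one.** Let $n\ge3$ and $D=\mathbb Rv$, and suppose $X,v,\operatorname{ad}_Xv,\dots,\operatorname{ad}_X^{n-2}v$ are independent. Then in some chart $D$ is spanned by*
$$x_1^{n-1}f_1(x)\,\partial_1+E_2+\sum_{j=3}^n\big(x_1^{j-2}+x_1^nf_j(x)\big)E_j,$$
*where $E$ also satisfies (N3). All such data occur, and they are unique up to (2).*

Part (c) contains all three cases of the $(3,1)$ theorem of [CMW]. By Theorem 2(c), part (b) classifies the generic members of every corank-one family in [CMW] that has moduli, whatever its Pfaff rank.

### 2.4. Minimal germs

An *$r$-frame* at $o$ is the $r$-jet of a local diffeomorphism $(\mathbb R^n,0)\to(M,o)$. Put $r=s-1$ if $2\le s\le n-2$, and $r=1$ otherwise.

**Theorem 4.** *Consider minimal germs, with $X(o)=0$ allowed.*

*(a) For each sufficiently large auxiliary integer $N$ there are charts $\operatorname{Exp}_p$, indexed by the $r$-frames $p$ at $o$, such that every equivalence $\psi$ satisfies*
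$$\psi\circ\operatorname{Exp}_p=\operatorname{Exp}_{\psi\circ p}.$$
*Hence two germs are equivalent exactly when they have identical expressions in some such charts, and an equivalence is determined by its $r$-jet. For Schur germs one can take $r=1$.*

*(b) For every $2\le s\le n-2$, the determination order $s-1$ is optimal.*

*(c) Let $\mu(n,s)$ be the largest dimension of the Lie algebra of infinitesimal symmetries of a minimal germ. For $2\le s\le n-2$,*
$$\frac\beta2\le\mu(n,s)\le\beta,\qquad\text{where }\ \beta=\binom{n-1}{s-1}+2(n-s)-1.$$
*For $s=1$ and $s=n-1$, we have $\mu(n,s)\le n+1$.*

In particular, the maximal symmetry dimension is finite but grows exponentially with $n$ in the middle ranks.

## 3. Proofs of Theorem 1 and Corollary 3

Put $S_j=\{x_1=\dots=x_{j-1}=0\}$. A frame field $(Y_1,\dots,Y_n)$ near $o$ determines a unique chart centred at $o$ in which $Y_j=\partial_j$ on $S_j$ for all $j$. This chart is
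$$x\mapsto\exp(x_1Y_1)\circ\dots\circ\exp(x_nY_n)(o).$$
We call it the *chart of the frame*. It uses $Y_2,\dots,Y_n$ only along $S_2$.

**Lemma 5.** *Let $n\ge3$, and consider the frames $(Y_1,bY_2,\dots,bY_n)$, where $b$ is a function with $b(o)=1$. The submanifolds $S_j\subset M$ do not depend on $b$. There is exactly one choice of $b|_{S_2}$ for which the matrix of this frame along $S_2$, in its own chart, satisfies (N3).*

*Proof.* Let $x$ and $\tilde x$ be the coordinates of the original and rescaled frames. The curve $S_n$ is an integral curve of the line field $\mathbb RY_n$. Each $S_j$ is swept out from $S_{j+1}$ by integral curves of $\mathbb RY_j$. So the $S_j$, and the retraction onto $S_n$ along these curves, do not depend on $b$.

It follows that $\tilde x_n=\rho(x_n)$, where $\rho'=1/b_0$ and $b_0=b|_{S_n}$. The first condition in (N3) is $d\tilde x_n(bY_n)=1$ on $S_2$, which is equivalent to
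$$b=\frac{b_0(x_n)}{dx_n(Y_n)}\quad\text{on }S_2 .$$
Since $dx_n(Y_n)=1$ on $S_n$, this determines $b|_{S_2}$ from an arbitrary $b_0$.

On $S_n$ the rescaled frame is the coordinate frame, and $[bY_2,bY_n]=\tilde\partial_2(bY_n)$. The second condition therefore says that the $bY_2$-coefficient of this bracket vanishes on $S_n$. If $c$ is the $Y_2$-coefficient of $[Y_2,Y_n]$, that coefficient is $bc-Y_nb$. So the condition is $b_0'=cb_0$ with $b_0(0)=1$, which has a unique solution. ∎

### Proof of Theorem 1

Fix a frame $p$ realizing the type. We show that there is exactly one chart with differential $p$, and one set of normal data, in which the pair has the form (1).

*Step 1: normalized frames.* Consider a frame $p'$ near $p$, based at $y$, with $p'e_1=X(y)$. Write
$$p'^{-1}\Lambda_y(t)=\operatorname{im}U(t),\qquad U_J=I.$$
Call $p'$ *normalized* if $U$ and $U_0$ have the same pivot coefficients.

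At $p$, the derivative of these equations along $G$ is minus the pivot part of $T\mapsto\delta_T$. It is surjective, with kernel $\operatorname{Lie}K$. In class I, the implicit function theorem gives a unique normalized frame field $(X,Y_2,\dots,Y_n)$ near $p$.

In class II, replacing $p'$ by $p'k_\lambda$ multiplies the first row of $U$ by $\lambda$ and fixes the other rows. This preserves normalization, because the first row of $U_0$ is zero. Apply the implicit function theorem on a transversal to $K$ in $G$. It gives a frame field $(X,Y_2,\dots,Y_n)$, equal to $p$ at $o$, such that the normalized frames near $p$ are exactly $(X,bY_2,\dots,bY_n)$ with $b$ near $1$.

*Step 2: existence.* In class II, rescale the frame field as in Lemma 5. Take the chart of the frame field, and let $E(x')$ be the matrix of the frame at $(0,x')$. Then $X=\partial_1$ and (N1) holds, as does (N3) in class II.

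Define $U$ by $E(x')^{-1}D_x=\operatorname{im}U(x)$ and $U_J=I$. Since $X=\partial_1$,
$$\Lambda_{(0,x')}(t)=D_{(t,x')}=E(x')\operatorname{im}U(t,x').\tag{4}$$
Thus (N2) says precisely that $p$ realizes the type and that the frames $E(x')$ are normalized. Formula (4) also shows that all normal data give germs of type $U_0$.

*Step 3: uniqueness.* Suppose the pair has the form (1), with normal data, in a chart with differential $p$. By (4) and (N2), the columns of $E$ form normalized frames along the hypersurface $x_1=0$.

By Step 1, they agree there with $(X,bY_2,\dots,bY_n)$, where $b(o)=1$, and $b\equiv1$ in class I. By (N1), the given chart is the chart of that frame. In class II, Lemma 5 determines $b$ on $S_2$. Hence the chart is unique, and so are $E$ and $U$.

Finally, the differential of an equivalence between two germs (1) belongs to $K$. In class II, pullback by $k_\lambda$ acts by (2) and preserves (N1)–(N3). We may therefore assume that the differential is the identity. Step 3 then shows that the equivalence is the identity and that the data coincide. ∎

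### Proof of Corollary 3

(a) Take $J=\{q+1,\dots,n\}$, and write $T=\begin{pmatrix}d&c\\ b&a\end{pmatrix}$ in blocks of sizes $q$ and $s$. The action on $P$ is
$$\delta P=c+dP-Pa-PbP.\tag{5}$$
The condition $Te_1=0$ says that the first columns of $d$ and $b$ vanish.

Consider three lists of functions: $(1,P_{11},\dots,P_{1s})$, then $(1,P_{21},\dots,P_{q1})$, and finally the $q(s+1)$ products of a member of the first list with a member of the second. Require all three Wronskians to be nonzero at $0$.

This is a Zariski-open condition. It is satisfied by $P_{1j}=t^j$ and $P_{i1}=t^{(s+1)(i-1)}$ for $i\ge2$. By straightening $X$ and perturbing $D$, we see that it holds, in a suitable frame, for an open dense set of germs.

Suppose that $(\delta P)_{ij}=O(t^{\kappa_{ij}})$ for all $i,j$. The entry $(\delta P)_{11}$ is a linear combination of the third list. Hence $b$, the first row of $d$, and the first column of $a$ vanish.

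For $i\ge2$ we then have $(\delta P)_{i1}=c_{i1}+\sum_{l\ge2}d_{il}P_{l1}$, so $d=0$. For $j\ge2$ we have $(\delta P)_{1j}=c_{1j}-\sum_lP_{1l}a_{lj}$, so $a=0$. Evaluating at $t=0$ gives $c=0$.

Thus $\operatorname{Lie}K=0$. Preserving the jet of the curve is a linear condition, so $g\in K$ implies $g-I\in\operatorname{Lie}K$. Hence $K$ is trivial. Since $\sum\kappa_{ij}=n(n-1)=\dim G$, the triples with $k<\kappa_{ij}$ form a set of pivots. Theorem 1 now applies.

(b) The forms $L_X^{m_j}\eta/m_j!$ are a canonical coframe near $o$. The first vector of the dual frame is $X$. Take the chart of this frame, and let $E$ be its matrix along $x_1=0$.

The conditions on $\partial_1^{m_i}w_j$ say exactly that $\theta$ equals the canonical coframe along $x_1=0$. Given these, the conditions on $w_j(x_1,0)$ say exactly that the indices $m_j$ are as defined in the statement. This proves existence, uniqueness and realization.

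(c) Let $\sum v_kt^k$ be the Taylor series of $v(t)$ at a point $y$ near $o$. Multiply it by $\sum b_kt^k$, and require the coefficient of $t^{n-1}$ to lie in $\mathbb RX$:
$$b_0v_{n-1}+b_1v_{n-2}+\dots+b_{n-1}v_0\in\mathbb RX.$$
The vectors $v_0,\dots,v_{n-2}$ form a basis modulo $X$. So there is a unique solution with $b_0=1$, and it depends smoothly (or analytically) on $y$.

Consequently there are frames $(X,Y_2,\dots,Y_n)$ for which $\Lambda_y(t)$ is spanned by a vector of the form
$$Y_2+tY_3+\dots+t^{n-2}Y_n+c\,t^{n-1}X+O(t^n).$$
They are unique up to a common factor in $Y_2,\dots,Y_n$. This is the conclusion of Step 1 in class II, and the rest of the proof of Theorem 1 applies with these frames as the normalized ones. Dividing the spanning vector by its $Y_2$-coefficient, which is $1+O(t^n)$, gives the stated formula. ∎

## 4. Proof of Theorem 2

(a) Fix the jet of $X$ and straighten a representative. The jet of $\Lambda_o$ is then the restriction of the jet of $D$ to the $x_1$-axis. In a chart of the Grassmannian this restriction is a linear surjection. It therefore suffices to estimate the codimension among $N$-jets of $q\times s$ matrices $P(t)$.

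Fix a nonscalar $T$. The polynomial map $P\mapsto\delta P$ in (5) vanishes identically only for scalar $T$, so it has a nonzero entry $F$, of degree at most two. Every jet preserved by $T$ satisfies $F(P(t))\equiv0$ modulo $t^{N+1}$.

If $F$ is constant, there are no solutions. Otherwise, after a linear change of variables and a rescaling, $F$ is monic of degree one or two in some variable $w$. Fix the jets of the other variables. In degree one, the jet of $w$ is determined.

In degree two, completing the square gives an equation $z^2\equiv\Delta$ modulo $t^{N+1}$. Two solutions satisfy $(z_1-z_2)(z_1+z_2)\equiv0$. Hence $z_1\equiv\pm z_2$ modulo $t^{\lceil(N+1)/2\rceil}$.

So the jets preserved by $T$ have codimension at least $(N+1)/2$. The incidence set is semialgebraic and $T$ ranges over $n^2$ parameters. Projecting it proves (a).

(b) For large $N$, the codimension in (a) exceeds $n$ plus the number of parameters. Thom's transversality theorem gives the assertions at points where $X\ne0$.

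At a zero of $X$ with linear part $A$, we have $\Lambda_o(t)=e^{-tA}D_o$. Therefore
$$\mathfrak a=\{T:(\operatorname{ad}A)^kT\text{ preserves }D_o\text{ for }0\le k<n^2\}.$$
The non-Schur pairs $(A,D_o)$ thus form an algebraic subset. We show that it is proper.

Take $A$ diagonal with distinct differences $\lambda_i-\lambda_j$ for $i\ne j$, and take $D_o$ with all Plücker coordinates nonzero. The algebra $\mathfrak a$ is $\operatorname{ad}A$-invariant, so it is spanned by diagonal and elementary matrices.

No elementary matrix preserves $D_o$, because $D_o$ contains no coordinate axis and lies in no coordinate hyperplane. If a diagonal matrix preserves $D_o$, then all sums of $s$ of its diagonal entries are equal, so it is scalar. Thus this pair is Schur.

Non-Schur equilibria therefore have codimension at least $n+1$ among 1-jets, and a generic pair has none.

(c) Independence is a Zariski-open condition on the affine space of jets of admissible $X$, so one example suffices.

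Choose $X_0$ with $\eta(X_0)=1$ and $\iota_{X_0}d\eta(o)\ne0$. In coordinates $(t,y)$ with $X_0=\partial_t$, we have $\eta=dt+\alpha\,dy$, where $\alpha$ is a row vector and $\partial_t\alpha(0)\ne0$. For a constant matrix $A$, put
$$X=(1-\alpha Ay)\,\partial_t+(Ay)\cdot\partial_y .$$
Then $\eta(X)=1$. Along $y=0$ we have $L_X^k\eta=\gamma_k\,dy$ for $k\geq1$, where
$$\gamma_1=\partial_t\alpha,\qquad\gamma_{k+1}=\partial_t\gamma_k+\gamma_kA.$$

Take $A=\lambda A_0$, where $\gamma_1(0)$ is a cyclic row vector for $A_0$. Then $\lambda^{-k}\gamma_{k+1}(0)\to\gamma_1(0)A_0^k$ as $\lambda\to\infty$. So $\gamma_1(0),\dots,\gamma_{n-1}(0)$ are independent for large $\lambda$, as required. ∎

## 5. Proof of Theorem 4

### 5.1. An algebraic estimate

Put $V=T_oM$, $\mathfrak g_0=V$, and $\mathfrak g_1=\{T\in\mathfrak a:TX(o)=0\}$. For $d\ge2$, let $\mathfrak g_d$ be the space of symmetric $d$-linear maps $B:V^d\to V$ such that $B(\cdot,u_2,\dots,u_d)\in\mathfrak g_1$ for all $u_2,\dots,u_d$. If $\mathfrak g_d=0$, then all later spaces vanish.

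We will use the following observation:

$(*)$ If $\mathfrak g_1\subset\mathbb RT$ with $\operatorname{rank}T\ge2$, then $\mathfrak g_2=0$.

Indeed, an element of $\mathfrak g_2$ has the form $B(u,w)=\ell(w)Tu=\ell(u)Tw$, which forces $\ell=0$. In particular, $\mathfrak g_2=0$ for Schur germs.

**Lemma 6.** *For a minimal germ, $\mathfrak g_{r+1}=0$. If $s=1$ or $q=1$, then $\sum_d\dim\mathfrak g_d\le n+1$. If $s,q\ge2$ and $X(o)\ne0$, then $\sum_d\dim\mathfrak g_d\le\beta$.*

*Proof.* Let $t_1,t_2,\dots$ be independent formal variables. Let $\mathbb K$ be the union of the fraction fields of the rings $\mathbb R[[t_1,\dots,t_L]]$. Define $\Lambda_i\subset V_{\mathbb K}$ as the $s$-dimensional span of the Taylor series $v(t_i)$. Permuting the variables permutes these subspaces. Let $H\subset V$ be the span of all $\operatorname{ad}_X^kv(o)$, so that $H+\mathbb RX(o)=V$.

Suppose the coefficients of a family of one-variable series span a space of dimension $m$. Then some $m$ of the series (repetitions allowed), written in $m$ distinct variables, are independent over $\mathbb K$. This is because one coefficient of their exterior product is nonzero. Applying this to the $v(t)$ and the $\omega(t)$ gives:
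$$\text{any $n$ of the $\Lambda_i$ have sum $H_{\mathbb K}$ and intersection $0$.}\tag{6}$$

Let $c_j$ be the dimension of an intersection of $j$ of the $\Lambda_i$, with $c_0=n$. Put $\varepsilon_j=c_j-c_{j+1}$. This is the dimension of the image of such an intersection modulo one further $\Lambda_i$. Hence
$$q=\varepsilon_0\ge\varepsilon_1\ge\cdots,\qquad\sum_j\varepsilon_j=n,\qquad\varepsilon_1\ge1.$$
For $B\in\mathfrak g_d\otimes\mathbb K$, symmetry gives:
$$\text{if one argument of $B$ lies in $\Lambda_i$, so does its value.}\tag{7}$$

*Case 1: $\varepsilon_1=1$.* This includes $s=1$ and $q=1$. We show that every $T\in\mathfrak a$ is scalar on $H$. Note that $T$ preserves $H$, and that $\dim H\ge2$ because $\Lambda_1\neq\Lambda_2$.

If $s=1$, then $Tv(t)=\lambda(t)v(t)$ for a generator $v$. The series $\lambda(t)$ is a root of the characteristic polynomial of $T$, so it is constant. Comparing coefficients gives $T|_H=\lambda$.

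Now let $s\ge2$, and suppose that $\Lambda_3\not\subset\Lambda_1+\Lambda_2$. Then the hyperplanes $\Lambda_3\cap\Lambda_1$ and $\Lambda_3\cap\Lambda_2$ of $\Lambda_3$ coincide. This gives $\varepsilon_2=0$, hence $s=1$, a contradiction.

So all $\Lambda_i$ lie in $\Lambda_1+\Lambda_2$, and $\dim H=s+1$. The formal curve is then the kernel of one series $\ell(t)\in H^*[[t]]$, whose coefficients span $H^*$ by (6). The preceding eigenvalue argument, applied to $\ell(t)$, shows that $T|_H$ is scalar.

An element of $\mathfrak g_1$ is determined by its restriction to $H$. Therefore $\dim\mathfrak g_1\le1$, and $(*)$ gives $\mathfrak g_2=0$. The total dimension is at most $n+1$, which is at most $\beta$ when $s,q\ge2$.

*Case 2: $\varepsilon_1\ge2$.* Now $s,q\ge2$. Since $\sum_{j\ge1}\varepsilon_j=s$, we have $\varepsilon_s=0$, and hence $c_s=0$.

By (7), every $B\in\mathfrak g_s$ vanishes on $\Lambda_1\times\dots\times\Lambda_s$. Comparing coefficients, it vanishes on $H^s$. It also vanishes when an argument is $X(o)$. Hence $\mathfrak g_s=0$.

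Assume now that $X(o)\ne0$. Then $X(o)\notin\Lambda_i$, since otherwise it would lie in all of them. Fix $d$, and let $F_j\subset\mathfrak g_d\otimes\mathbb K$ consist of the maps with values in $\Lambda_1\cap\dots\cap\Lambda_j$. Thus $F_0$ is the whole space and $F_n=0$.

By (7), reduction modulo $\Lambda_{j+1}$ gives an injection
$$F_j/F_{j+1}\hookrightarrow\operatorname{Hom}(S^dQ,\,V_{\mathbb K}/\Lambda_{j+1}),\qquad Q=V_{\mathbb K}/(\Lambda_{j+1}+\mathbb KX(o)).$$
Here $\dim Q=q-1$.

Apply (6) to $d$ disjoint blocks of indices. It shows that $S^dQ$ has a basis of products $u_1\cdots u_d$ with $u_a\in\Lambda_{i_a}$, where the $i_a$ are distinct and greater than $j+1$. On such a product, every $B\in F_j$ takes its value in the image of a fixed intersection of $j+d$ of the $\Lambda_i$. That image has dimension $\varepsilon_{j+d}$. Consequently
$$\sum_d\dim\mathfrak g_d\le\sum_{d,j}\varepsilon_{j+d}\binom{q-2+d}{d}=\sum_k\varepsilon_k\binom{q-1+k}{k}.$$

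The weights on the right increase with $k$. The partial sums of $(\varepsilon_k)$ are at least those of the sequence $(q,2,1,\dots,1)$ with $s$ terms, and both sequences have total $n$. So the right side is at most
$$\sum_{k=0}^{s-1}\binom{q-1+k}{k}+(q-1)+q=\beta .\qquad∎$$

### 5.2. Canonical charts

The construction uses only that $r\ge1$ and $\mathfrak g_{r+1}=0$. Choose $N$ with $\mathfrak a_N=\mathfrak a$, using the same $N$ for germs being compared.

Let $Z$ be the manifold of pairs consisting of a vector in $\mathbb R^n$ and an $N$-jet of a curve in $\operatorname{Gr}(s,n)$. Embed $Z$ in a Euclidean space by representing subspaces by their orthogonal projectors. The group $GL_n$ acts on $Z$, and we write $T\cdot z$ for the infinitesimal action.

For a local diffeomorphism $\Phi$ from $(\mathbb R^n,0)$ into a neighbourhood of $o$, define
$$\sigma_\Phi(u)=(d\Phi_u)^{-1}\big(X(\Phi(u)),\,j^N\Lambda_{\Phi(u)}\big)\in Z.$$
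When $\Phi(0)=o$, the isotropy algebra of $\sigma_\Phi(0)$ is identified with $\mathfrak g_1$.

The derivative $d^r\sigma_\Phi(0)$ depends only on $j^{r+1}_0\Phi$. Precomposing $\Phi$ with $u\mapsto u+B(u,\dots,u)/(r+1)!$ changes $\sigma_\Phi(u)$ by
$$-\frac1{r!}B(\cdot,u,\dots,u)\cdot\sigma_\Phi(0)+O(|u|^{r+1}).$$
So on the affine space of $(r+1)$-frames over a given $r$-frame $p$, the derivative $d^r\sigma_\Phi(0)$ is an affine function.

Over $o$, its linear part has kernel $\mathfrak g_{r+1}=0$. It is therefore also injective over all nearby points. Hence there is a unique $(r+1)$-frame $\tau(p)$ over $p$ minimizing $|d^r\sigma_\Phi(0)|$. By the least-squares formula, $\tau$ is smooth (or analytic). By construction it commutes with equivalences.

For $\xi\in\mathbb R^n$, define a vector field on the bundle of $r$-frames by
$$W_\xi(p)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}j_0^r\,\Phi(\,\cdot+\epsilon\xi),\qquad\text{where }j_0^{r+1}\Phi=\tau(p).$$
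This field is linear in $\xi$ and projects to $d\Phi_0\xi$. Let $\pi$ be the bundle projection, and set
$$\operatorname{Exp}_p(\xi)=\pi\big(\exp(W_\xi)(p)\big).$$
Its differential at $0$ is $d\Phi_0$, so it is a chart. Equivalences preserve the fields $W_\xi$, which gives $\psi\circ\operatorname{Exp}_p=\operatorname{Exp}_{\psi\circ p}$. This proves (a).

### 5.3. The upper bounds

The lift of an infinitesimal symmetry $Y$ to the bundle of $r$-frames commutes with every $W_\xi$. If $j_o^rY=0$, the lift vanishes at $p$, and hence at every $\exp(W_\xi)(p)$. Then $Y=0$ near $o$.

In any chart, a symmetry satisfies $d\sigma_u(Y(u))=(dY_u)\cdot\sigma(u)$. Suppose $Y=O(|u|^d)$ with $d\ge1$. Comparing terms of degree $d-1$ shows that $d^dY(0)\in\mathfrak g_d$. Filtering by order of vanishing therefore bounds the symmetry dimension by $\sum_d\dim\mathfrak g_d$. Lemma 6 gives the upper bounds in (c) when $X(o)\ne0$.

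If $X(o)=0$, minimality implies that $X$ does not vanish identically near $o$. Minimality is an open condition. So is independence of the $r$-jets of a basis of symmetries. We can therefore apply the bound at a nearby point where $X\ne0$.

### 5.4. Sharpness

*Proof of (b).* Let $s,q\ge2$. In coordinates $u_1,\dots,u_q,w_1,\dots,w_s$, take
$$X=\sum_{i<q}u_{i+1}\partial_{u_i}+\sum_{j<s}w_{j+1}\partial_{w_j},\qquad D^\perp=\langle du_1,\dots,du_{q-1},dw_1\rangle .$$
Iterated Lie derivatives give all coordinate fields and all coordinate differentials, so this pair is minimal everywhere.

Put $F=u_{q-1}^{s-1}$, so that $X^sF=0$. The diffeomorphism
$$u\mapsto u,\qquad w_j\mapsto w_j+X^{j-1}F$$
preserves $X$ and $D$. It is not the identity, but it has the same $(s-2)$-jet as the identity at every point with $u=0$. Such points are strictly affine when $w_2\ne0$. This proves (b).

*Proof of the lower bound in (c).* Take coordinates $t,u_0,\dots,u_{a-1},w_0,\dots,w_{b-1}$ with $a\ge2$, and let $X=\partial_t$. Put $\zeta=\sum_jt^jdw_j$. Let $D^\perp$ be spanned by the forms $du_i-t^idu_0$ for $1\le i<a$, together with either

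- **(A)** $dt$ and $\zeta$, where $(a,b)=(q-1,s)$ and $q\ge3$; or
- **(B)** $dt+t\zeta$, where $(a,b)=(q,s-1)$.

The $t$-derivatives of these forms span the cotangent space at $0$. In both cases $D$ contains $R(t)=\sum_it^i\partial_{u_i}$. It also contains the fields $\partial_{w_{j+1}}-t\partial_{w_j}$ in (A), and $\partial_{w_j}-t^{j+1}\partial_t$ in (B). So both germs are minimal.

The $a$ translations in $u$ are symmetries. So is every field $\sum_jf_j(u)\partial_{w_j}$ satisfying
$$R(t)\sum_jt^jf_j(u)=0\quad\text{identically in }t.\tag{8}$$
To count the solutions that are homogeneous of degree $d$, form
$$\Pi(t_1,\dots,t_d,t)=R(t_1)\cdots R(t_d)\sum_jt^jf_j .$$
This identifies homogeneous tuples $(f_j)$ of degree $d$ with polynomials that are symmetric in the $t_i$, of degree at most $a-1$ in each $t_i$, and of degree at most $b-1$ in $t$.

Equation (8) holds exactly when $\prod_i(t_i-t)$ divides $\Pi$. For $d<b$, the possible quotients form a space of dimension $(b-d)\binom{a-2+d}{d}$. The symmetry algebra therefore has dimension at least
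$$a+\sum_{d=0}^{b-1}(b-d)\binom{a-2+d}{d}=a+\binom{a+b-1}{a}.$$

Examples (A) and (B) give, respectively,
$$\mu(n,s)\ge\binom{n-2}{s-1}+q-1,\qquad\mu(n,s)\ge\binom{n-2}{s-2}+q.$$
For $q=2$ the first inequality follows from the second, since $\binom s2+2\ge s+1$. The two right-hand sides add up to $\beta$, so $\mu(n,s)\ge\beta/2$. ∎

## 6. Scope

Theorems 1, 2 and 4 solve the local equivalence problem at every point of a generic point-affine distribution. At equilibria, Theorem 4 gives complete invariants, but we do not claim that they are free. The exact value of $\mu(n,s)$ in the intermediate ranks is not determined here.

The excluded set of infinite codimension contains the classification of all ordinary distributions. Indeed, for any distribution $D_0$ on $\mathbb R^{n-1}$, the pair $(\partial_t,\,0\oplus D_0)$ on $\mathbb R\times\mathbb R^{n-1}$ determines $D_0$ up to diffeomorphism, and conversely.
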